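\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\PAut}{PAut}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rank}

\title{A rigidity theorem for group codes and quasi-cyclic codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

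\begin{document}
\maketitle

\begin{abstract}
The Berger--Charpin conjecture asserts that a typical cyclic code has no
permutation automorphisms beyond those forced by its definition. We prove
the corresponding statement for quasi-cyclic codes, for group codes over
all non-abelian groups, and for quasi-group codes of every index greater
than one. Let $G$ be a semiregular permutation group of degree $n$ and of
order coprime to $q$ that is not both regular and abelian. For large $n$,
all but a proportion $q^{-cn}$ of the $G$-invariant $q$-ary linear codes
have permutation automorphism group exactly $G$. The constant $c>0$ is
absolute, and there are no exceptional groups, fields or large lengths.
We also determine the regular abelian groups for which almost all codes
have group exactly $G$. The proof uses a rank theorem for linear operators
that preserve many invariant codes, and a count of the algebras spanned by
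the minimal overgroups of $G$.
\end{abstract}

\section{Introduction}

Let $\Omega$ be a set of $n$ coordinate positions. A $q$-ary linear code
is a subspace $C$ of $\F_q^\Omega$, and its stabilizer in $\Sym(\Omega)$
is written $\PAut(C)$. Let $G\le\Sym(\Omega)$ be \emph{semiregular}, so
that only the identity has a fixed point, and let $\ell=n/|G|$ be the
number of its orbits. We call $C$ a \emph{$G$-code} of \emph{index} $\ell$
if $G\le\PAut(C)$. For $\ell=1$, that is, for regular $G$, these are the
group codes, or left ideals of $\F_qG$. For general $\ell$ they are the
quasi-group codes~\cite{BW}. A cyclic group gives the cyclic codes when
$\ell=1$ and the quasi-cyclic codes when $\ell\ge2$. We always assume that
$\gcd(|G|,q)=1$, and we call a $G$-code \emph{rigid} if $\PAut(C)=G$.

The Berger--Charpin conjecture~\cite[Section 3.5]{Charpin} says that the
group of a cyclic code is generally no larger than the one generated by
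the shift and the Frobenius multiplier. Feng, Hollmann, Li and Xiang
classified the exceptions among non-degenerate irreducible cyclic
codes~\cite{FHLX}, and then showed that their lengths have density zero in
each characteristic~\cite{FHLXdensity}. Wu and Xiang~\cite{WuXiang}
studied the automorphisms shared by all cyclic codes of one length, and
Zhang~\cite{Zhang} studied the group of a uniformly random simple-root
cyclic code. At the opposite extreme, $G=1$, rigidity of almost all codes
is due to Lefmann, Phelps and R\"odl~\cite{LPR} for $q=2$ and to
Hou~\cite{Hou} for general $q$. Li, Wang and Zhou~\cite{LWZ} recently
proved it for codes of prescribed dimension.

The expectation behind these results makes sense for every $G$: a code
built to have a given symmetry should usually have no other. Our main
result decides, for all $G$ and $q$ at once, whether almost all $G$-codes
are rigid.

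\begin{theorem}\label{thm:main}
There are absolute constants $c>0$ and $n_0$ such that the following holds
for every prime power $q$ and every semiregular group $G$ of degree
$n\ge n_0$ and order coprime to $q$.
\begin{enumerate}
\item[\rm(i)] If $\ell\ge2$ or $G$ is non-abelian, then the proportion of
$G$-codes that are not rigid is at most $q^{-cn}$.
\item[\rm(ii)] If $\ell=1$ and $G$ is abelian of exponent dividing $q-1$,
then this proportion is at most $2^{-cn}$.
\item[\rm(iii)] If $\ell=1$ and $G$ is abelian of exponent not dividing
$q-1$, then no $G$-code is rigid.
\end{enumerate}
\end{theorem}

Part (iii) only records the Frobenius multiplier $g\mapsto g^q$. Thus this
multiplier is the sole obstruction to the rigidity of almost all
$G$-codes. No averaging over lengths is involved, and the bound in (i) is
best possible apart from the value of $c$; see Remark~\ref{rem:sharp}.
The rate may also be prescribed.

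\begin{theorem}\label{thm:free}
For $0<\alpha\le1/2$ there are $c>0$ and $n_0$, depending only on
$\alpha$, with the following property. If $n\ge n_0$ and
$\alpha\ell\le k\le(1-\alpha)\ell$, then among the $G$-codes that are free
$\F_qG$-modules of rank $k$, all but a proportion $q^{-cn}$ are rigid.
\end{theorem}

\begin{cor}\label{cor:dc}
For large $h$ coprime to $q$, all but a proportion $q^{-ch}$ of the double
circulant codes $\{(u,au):u\in\F_q[x]/(x^h-1)\}$ have a cyclic permutation
automorphism group of order $h$. Here $c>0$ is an absolute constant.
\end{cor}

\begin{proof}
A free code of index $2$ and rank $1$ is given by one line in
$\F_{q^f}^2$ for each irreducible factor of $x^h-1$, where $f$ is the
degree of the factor. It is double circulant when none of these lines is
the second axis. There are at most $q^f/f$ factors of degree $f$, so this
happens for a proportion at least $\exp(-\sum_{f\le h}1/f)\ge1/(3h)$ of
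the codes. Now apply Theorem~\ref{thm:free}.
\end{proof}

\begin{cor}\label{cor:count}
In cases {\rm(i)} and {\rm(ii)} of Theorem~\ref{thm:main}, let $\nu$ be
the number of $G$-codes. If $n\to\infty$ and $\ell=o(n/\log n)$, then the
number of permutation-equivalence classes of $G$-codes is
\[
 (1+o(1))\,\frac{\nu}{\ell!\,|G|^{\ell-1}\,|\Aut(G)|}.
\]
\end{cor}

\begin{proof}
An equivalence between rigid $G$-codes normalizes $G$. The denominator is
the index of $G$ in its normalizer, so it is the number of $G$-codes in
each class of rigid codes. It is $2^{o(n)}$, and hence the other classes
are negligible.
\end{proof}

For fixed index there are only $q^{O(n)}$ codes, so we cannot afford to
test the $n!$ permutations one at a time. Moreover, the order of an
overgroup of $G$ may be divisible by the characteristic, and then its
invariant codes are not governed by its orbits on pairs. We deal with the
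second problem by proving a statement about arbitrary linear operators.
If an algebra containing $\F_qG$ preserves more than an exponentially
small proportion of the $G$-codes, then on the components of multiplicity
greater than one, each of its elements is close in rank to an element of
$\F_qG$. This gives an exponential bound for any one overgroup. To deal
with the first problem, we show that the minimal overgroups span only
$2^{o(n)}$ different algebras, except for those with a normal subgroup of
order a power of the characteristic. The latter are excluded by comparing
dimensions.

Section~\ref{sec:prelim} describes random $G$-codes. The rank theorem is
proved in Section~\ref{sec:rank} and applied to permutation groups in
Section~\ref{sec:over}. Section~\ref{sec:count} contains the count of
minimal overgroups, which depends on the classification of finite simple
groups. Theorems~\ref{thm:main} and~\ref{thm:free} are proved in
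Section~\ref{sec:main}, and Section~\ref{sec:concl} lists what remains
open.

Theorem~\ref{thm:main} is the counterpart for codes of the Babai--Godsil
conjecture on Cayley digraphs~\cite{BG}, proved by Morris and
Spiga~\cite{MS}; see Xia and Zheng~\cite{XZ} for graphs, and Gan, Spiga
and Xia~\cite{GSX} for semiregular groups. From~\cite{MS} we take the plan
of passing to a minimal overgroup, treating small overgroups by group
enumeration, and analysing large ones modulo the core of $G$. The results
for graphs do not apply directly, since $\PAut(C)$ need not be the
automorphism group of any coloured digraph on $\Omega$.

\section{Preliminaries}\label{sec:prelim}

Write $\F=\F_q$, let $p$ be its characteristic, and put $V=\F^\Omega$. We
regard $\F G$ as a subalgebra of $\End(V)$. Submodules are $\F G$-submodules
unless stated otherwise, and logarithms are to base $2$.

By the theorems of Maschke and Wedderburn,
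$\F G\cong\prod_{i\in I}M_{d_i}(\F_{Q_i})$ with $Q_i=q^{f_i}$. Let $e_i$
be the corresponding central idempotents. Since $V\cong(\F G)^\ell$, we
can identify
\[
 V_i=e_iV=E_i^{d_i},\qquad E_i=\F_{Q_i}^{m_i},\qquad m_i=\ell d_i,
\]
with the matrices acting on the $d_i$ copies of $E_i$. The $G$-codes are
the sums $C=\bigoplus_iU_i^{d_i}$, where $U_i$ is a subspace of $E_i$. For
quasi-cyclic codes this is the decomposition of Ling and Sol\'e~\cite{LS}.
Dimensions inside $E_i$ are taken over $\F_{Q_i}$, and dimensions inside
$V$ over $\F$. If a submodule $D$ is given by subspaces of dimensions
$a_i$, then
\begin{equation}\label{eq:dim}
 \dim D=\sum_if_id_ia_i,\qquad \prod_iQ_i^{a_im_i}=q^{\ell\dim D}.
\end{equation}

Until Section~\ref{sec:abelian} we assume that $\ell\ge2$ or that $G$ is
non-abelian. Put
\[
 I^\circ=\{i:m_i\ge2\},\qquad e=\sum_{i\in I^\circ}e_i,\qquad
 V^\circ=eV,\qquad V'=(1-e)V.
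\]
If $\ell\ge2$, then $e=1$. If $\ell=1$, let $b\ge2$ be the order of
$[G,G]$, and let $\cP$ be the partition of $\Omega$ into orbits of
$[G,G]$. Then $1-e$ averages over the blocks of $\cP$, and $V'$ consists
of the vectors constant on each block. In both cases $V'=(V^\circ)^\perp$
for the usual inner product.

\begin{defi}
Let $0<\alpha\le1/2$. A random $G$-code is \emph{$\alpha$-balanced} if the
$U_i$ are independent, each $U_i$ is uniformly distributed given its
dimension $k_i$, and
\begin{equation}\label{eq:bal}
 \Pr\bigl(k_i\notin[\alpha m_i,(1-\alpha)m_i]\bigr)\le Q_i^{-\alpha m_i^2}
 \qquad(i\in I^\circ).
\end{equation}
\end{defi}

The inner product pairs each $V_i$ with a component having the same
parameters. Hence $C^\perp$ is $\alpha$-balanced whenever $C$ is. We use
two standard facts about $\F_Q^m$. Its number of $k$-dimensional subspaces
lies between $Q^{k(m-k)}$ and $4Q^{k(m-k)}$, and a random one contains a
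given $a$-dimensional subspace with probability at most $Q^{-a(m-k)}$.

\begin{lemma}\label{lem:uniform}
A uniformly random $G$-code is $\frac1{20}$-balanced.
\end{lemma}

\begin{proof}
Only~\eqref{eq:bal} needs checking. We drop the index $i$. There are at
least $x=Q^{m^2/5}$ subspaces of dimension $\lfloor m/2\rfloor$. If
$m\le20$, the excluded dimensions are $0$ and $m$, with probability at
most $2/(2+x)\le x^{-1/2}$. If $m>20$, the probability is at most
$4mQ^{m^2/20}/x\le Q^{-m^2/20}$.
\end{proof}

From now on $C$ is an $\alpha$-balanced random $G$-code. Constants, and
the meaning of ``large $n$'', depend only on $\alpha$ and on any other
parameter displayed. In particular they do not depend on $q$, $\ell$ or
$G$.

\begin{lemma}\label{lem:contain}
There is $c_1>0$ such that $\Pr(D\subseteq C)\le q^{-c_1\ell\dim D}$ for
every submodule $D\subseteq V^\circ$.
\end{lemma}

\begin{proof}
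Consider a component in which $D$ is given by a subspace of dimension
$a\ge1$, and put $x=Q^{-\alpha am}$. By~\eqref{eq:bal}, $U$ contains this
subspace with probability at most $1-(1-x)^2$. Since $x\le4^{-\alpha}<1$,
this is at most a fixed positive power of $x$. Multiply over the
components and use~\eqref{eq:dim}.
\end{proof}

\begin{lemma}\label{lem:span}
There is $c_2\in(0,1)$ with the following property. If $M$ is a submodule
of codimension $s$ in $V^\circ$, then $M+eC$ has codimension at most
$(1-c_2)s$ in $V^\circ$, except with probability at most $q^{-c_2\ell s}$.
\end{lemma}

\begin{proof}
The submodule $D=M^\perp\cap V^\circ$ has dimension $s$, and the
codimension of $M+eC$ is $\dim(C^\perp\cap D)$. In the exceptional case
$C^\perp$ therefore contains a submodule of $D$ of codimension at most
$c_2s$. For $c_2<1/2$, the codimensions of its components can be chosen in
at most $\sum_{t\le c_2s}\binom st\le2^{H_2(c_2)s}$ ways, where $H_2$ is
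the binary entropy function. By~\eqref{eq:dim}, each choice gives at most
$q^{c_2\ell s}$ submodules. Lemma~\ref{lem:contain} bounds the probability
by
\[
 q^{\ell s\,(H_2(c_2)+c_2-c_1(1-c_2))},
\]
and it suffices to take $c_2$ small.
\end{proof}

For a submodule $V_0$ of $V$, put
$\xi(V_0)=\dim(C\cap V_0)+\dim(C^\perp\cap V_0)$. Then
\begin{equation}\label{eq:xi}
 \dim V_0-\xi(V_0)=\dim C-\dim(C\cap V_0)-\dim(C\cap V_0^\perp).
\end{equation}

\begin{lemma}\label{lem:free}
There are $\gamma\in(0,1/4)$ and $c_3>0$ such that the following holds for
every free submodule $V_0\subseteq V$ of rank $j\ge1$.
\begin{enumerate}
\item[\rm(i)] If $j\le\gamma\ell$, then
$\Pr\bigl(\xi(V_0)\ge\frac14\dim V_0\bigr)\le2q^{-c_3jn}$.
\item[\rm(ii)] If $j\le\ell/2$, then
$\Pr\bigl(\xi(V_0)\ge\dim V_0\bigr)\le2q^{-c_3n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts $\ell\ge2$, so $V^\circ=V$. Fix $\gamma<1/4$ with
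$\gamma\le c_1/32$.

(i) The dimensions of the components of a submodule of $V_0$ can be chosen
in at most $2^{j|G|}\le q^{\gamma jn}$ ways. A choice of total dimension
$s$ gives at most $q^{js}$ submodules. By Lemma~\ref{lem:contain}, $C$
contains one of dimension $s\ge j|G|/8$ with probability at most
$q^{\gamma jn}q^{-c_1jn/16}\le q^{-c_1jn/32}$. The same holds for
$C^\perp$.

(ii) By (i) we may assume $j>\gamma\ell$. Let $V_0$ and $V_0^\perp$ be
given by subspaces $D_i$ and $D_i'$, of dimensions $a_i=jd_i$ and
$m_i-a_i$, and put
\[
 X_i=k_i-\dim(U_i\cap D_i)-\dim(U_i\cap D_i').
\]
By~\eqref{eq:xi}, the event in question is $\sum_if_id_iX_i\le0$. By
Markov's inequality and~\eqref{eq:dim}, it suffices to find constants
$\lambda,c'>0$ such that in each component
\begin{equation}\label{eq:mgf}
 \Ex\,Q^{-\lambda mX}\le Q^{-c'm^2}.
\end{equation}

Put $\beta=\min(\alpha,\gamma)$, and suppose
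$\alpha m\le k\le(1-\alpha)m$. If both intersections have their least
possible dimensions, then $X=\min(k,m-k,a)\ge\beta m$. A union bound over
the subspaces of $D$, or of $D'$, shows that each intersection exceeds its
least possible dimension by $t$ or more with probability at most
$4Q^{-t^2}$. Thus $\Pr(X<\beta m/2)\le9Q^{-\beta^2m^2/16}$. Since
$|X|\le m$, inequality~\eqref{eq:mgf} follows with $\lambda=\beta^2/32$
whenever $Q^{m^2}$ exceeds a constant. By Jensen's inequality it persists,
with a smaller $c'$, if $\lambda$ is decreased.

Finitely many pairs $(Q,m)$ remain. Given $k$ with $0<k<m$, let
$\varphi(t)$ be the expected dimension of the intersection of $U$ with a
fixed $t$-dimensional subspace. This function is convex, because
$A\mapsto\dim(U\cap A)$ is supermodular. Also $\varphi(m)=k$ and
$\varphi(1)=(Q^k-1)/(Q^m-1)<k/m$. Hence $\varphi(t)<kt/m$ for $0<t<m$, and
$\Ex(X\mid k)>0$. For $k\in\{0,m\}$ we have $X=0$, and
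$\Pr(0<k<m)\ge1-2^{-\alpha}$. So $\Ex X$ is bounded below by a positive
constant, and~\eqref{eq:mgf} holds for small $\lambda$.
\end{proof}

Finally, a group of order at most $2^t$ is generated by at most $t$
elements, and so has at most $2^{t^2}$ subgroups and at most $2^{t^2}$
automorphisms.

\begin{lemma}\label{lem:rel}
If $G$ has $r$ orbits on a set of size at most $n^2$, then it preserves at
most $2^{3r\log^2n}$ equivalence relations on that set.
\end{lemma}

\begin{proof}
Order the orbits and choose a point $x$ in each. Record the stabilizer in
$G$ of the class of $x$, and a point equivalent to $x$ in the first orbit
that meets this class. These data determine the relation.
\end{proof}

\section{Operators that preserve many codes}\label{sec:rank}

We first consider a single component. The operators need not be linear
over the field of that component.

\begin{lemma}\label{lem:one}
For $0<\eta<1/2$ there is $c_4=c_4(\eta)>0$ with the following property.
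Let $i\in I^\circ$, drop the index $i$, and let $\cB$ be a ring of
additive maps of $E=\F_Q^m$ containing the scalars. Then at least one of
the following holds.
\begin{enumerate}
\item[\rm(a)] There are $\cB$-invariant subspaces $D\subseteq D'$ with
$\dim(D'/D)\ge(1-\eta)m$ such that every element of $\cB$ acts on $D'/D$
as a scalar.
\item[\rm(b)] $\Pr(U\text{ is $\cB$-invariant})\le Q^{-c_4m^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (a) fails. Let $D$ be an invariant subspace. We count the
invariant lines of $E/D$. Such a line $L$ is a simple $\cB$-module, and
its endomorphism ring is a subfield of $\F_Q$, say of order $Q'$. The
submodules of $E/D$ isomorphic to $L$ have sum $L^\mu$ for some
$\mu\le m$, and there are $(Q'^\mu-1)/(Q'-1)$ of them. If $Q'=Q$, then
$\cB$ acts by scalars on $L^\mu$, so $\mu<(1-\eta)m$. Otherwise
$Q'\le\sqrt Q$. At most $m$ isomorphism types occur. Therefore $E/D$ has
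at most
\begin{equation}\label{eq:lines}
 \min\bigl(mQ^{(1-\eta)m},\ 2mQ^{m-3/2}\bigr)
\end{equation}
invariant lines. Moreover, some line of $E$ is not invariant. Otherwise
all lines would be isomorphic, and the count would give $Q'=Q$ and
$\mu=m$.

Suppose first that $m$ is larger than a suitable constant $m_0$.
By~\eqref{eq:bal} we may condition on a value
$k\in[\alpha m,(1-\alpha)m]$. Put $u=\lfloor\min(\alpha,\eta/3)m\rfloor$.
Generate $U$ by choosing independent uniform vectors $v_1,\ldots,v_u\in E$
and then a uniform $k$-dimensional subspace containing them. Let $D_t$ be
the $\cB$-submodule generated by $v_1,\ldots,v_t$. If
$\dim D_{t-1}\le\eta m/2$, then by~\eqref{eq:lines} the conditional
probability that $\dim D_t\le\dim D_{t-1}+1$ is at most
\[
 \frac{1+mQ^{1+(1-\eta)m}}{Q^{m-\eta m/2}}\le Q^{-\eta m/4}.
\]
If $\dim D_u<3u/2$, then all the $D_t$ have dimension at most $\eta m/2$,
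and at least $u/4$ steps increase the dimension by at most one. This has
probability at most $2^uQ^{-\eta mu/16}$. If $\dim D_u\ge3u/2$, then $U$
contains $D_u$ with conditional probability at most $Q^{-(m-k)u/2}$. An
invariant $U$ contains $D_u$, so (b) follows.

Now let $m\le m_0$. With probability at least $1-Q^{-\alpha}$ we have
$0<k<m$. In that case choose a random line in $U$. By~\eqref{eq:lines} it
is invariant with probability at most $2mQ^{-1/2}$. If it is not, then $U$
contains the $\cB$-submodule that it generates with probability at most
$1/Q$. This proves (b) for large $Q$. In the finitely many remaining cases
it suffices to bound the probability away from $1$. This is possible
because for each $0<k<m$ some $k$-dimensional subspace is not invariant,
every line being an intersection of such subspaces.
\end{proof}

\begin{theorem}\label{thm:rank}
For $0<\eta<1/2$ there is $\varepsilon=\varepsilon(\eta)>0$ such that the
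following holds for large $n$. Let $\cA$ be a subalgebra of $\End(V)$
containing $\F G$, and suppose that
\[
 \Pr(\cA C\subseteq C)\ge q^{-\varepsilon\ell n}.
\]
Then for each $T\in\cA$ there is $r\in\F G$ with
$\rk\bigl(e(T-r)e\bigr)\le4\eta n$.
\end{theorem}

\begin{proof}
Choose an integer $t$ with $(1-c_2)^t\le\eta$, put $\theta=\eta/t$, and
take
\[
 0<\varepsilon<\min(c_4\eta,\ c_1\theta/8,\ c_2\eta).
\]
All indices below lie in $I^\circ$. We treat the diagonal and the
off-diagonal parts of $eTe=\sum_{i,j}e_jTe_i$ separately.

The ring $e_i\cA e_i$ acts on $E_i^{d_i}$ and contains
$M_{d_i}(\F_{Q_i})$. Hence it equals $M_{d_i}(\cB_i)$ for a ring $\cB_i$
as in Lemma~\ref{lem:one}. If $C$ is $\cA$-invariant, then each $U_i$ is
$\cB_i$-invariant. By independence and~\eqref{eq:dim}, the components
$V_i$ for which (a) fails have total dimension at most
$\varepsilon n/c_4\le\eta n$. For any other $i$, the operator $e_iTe_i$
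acts on $(D'/D)^{d_i}$ as some $r_i\in\F Ge_i$, and so
$\rk(e_iTe_i-r_i)\le\eta\dim V_i$. If $r$ is the sum of these $r_i$, then
$\sum_ie_iTe_i-r$ has rank at most $2\eta n$.

It remains to show that every element of
$\cO=\sum_{i\ne j}e_j\cA e_i$ has rank at most $2\eta n$. For
$J\subseteq I^\circ$ put
\[
 D_J=\bigoplus_{j\notin J}\ \sum_{i\in J}e_j\cA e_iC.
\]
This submodule depends only on the $U_i$ with $i\in J$, and it lies in the
other components. It is contained in $C$ if $C$ is invariant. Conditioning
on these $U_i$ and applying Lemma~\ref{lem:contain} gives
\begin{equation}\label{eq:cut}
 \Pr(\cA C\subseteq C,\ \dim D_J\ge\theta n/8)\le q^{-c_1\theta\ell n/8}.
\end{equation}
Now fix $C$ and choose $J$ uniformly at random. The sum of a uniformly
random subfamily of a family of subspaces has, on average, at least half
the dimension of the whole sum, as is seen by pairing each subfamily with
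its complement. Hence $\Ex_J\dim D_J\ge\frac14\dim\cO C$, where $\cO C$
denotes the linear span. If $\dim\cO C\ge\theta n$, it follows that
$\dim D_J\ge\theta n/8$ for a proportion at least $\theta/8$ of the sets
$J$. Averaging~\eqref{eq:cut} over $J$, we obtain for large $n$
\[
 \Pr(\dim\cO C<\theta n)\ \ge\ q^{-\varepsilon\ell n}
 -\frac8\theta\,q^{-c_1\theta\ell n/8}\ >\ q^{-c_2\eta\ell n}.
\]

Compare this with Lemma~\ref{lem:span}. Whenever a submodule has
codimension $s\ge\eta n$ in $V^\circ$, we can reduce its codimension to at
most $(1-c_2)s$ by adding $eC$ for some code $C$ with
$\dim\cO C<\theta n$. Starting from zero, in at most $t$ steps we reach a
submodule $M$ of codimension at most $\eta n$ in $V^\circ$ with
$\dim\cO M\le t\theta n=\eta n$. Since $\cO$ annihilates $V'$, each of its
elements has rank at most $2\eta n$.
\end{proof}

\section{Overgroups preserve few codes}\label{sec:over}

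Theorem~\ref{thm:rank} gives no information on $V'$, which for group codes
may be half of the space. The next lemma fills this gap.

\begin{lemma}\label{lem:partition}
Let $\ell=1$, and let $G\le K\le\Sym(\Omega)$. If $K$ does not preserve
$\cP$, then
\[
 \Pr(K\le\PAut(C))\le q^{-c_1\delta n},\qquad
 \delta=\frac1{12b(2b+1)^2}.
\]
\end{lemma}

\begin{proof}
Put $s_0=2$ if $p$ is odd and $s_0=3$ if $p=2$. The join of all the
partitions $\pi\cP$, $\pi\in K$, is $K$-invariant. Its classes consist of
a common number $s\ge2$ of blocks of $\cP$. Since $s\mid n$ and
$p\nmid n$, we have $s\ge s_0$.

Let $\Sigma$ be a non-empty union of fewer than $s_0$ blocks. Then a block
of some $\rho\cP$, $\rho\in K$, contains points $y\in\Sigma$ and
$y'\notin\Sigma$. We have $K=K_yG$, and $G$ preserves $\cP$. So we may take
$\rho\in K_y$, and for uniform $\pi\in K$ the partition $\pi\cP$ is
distributed as $\kappa\cP$ with $\kappa$ uniform in $K_y$. Its block
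through $y$ contains $\kappa\rho^{-1}y'$, a uniform point of the
$K_y$-orbit of $y'$. As $|\Sigma|\le2b$, this point lies outside $\Sigma$
with probability at least $1/(2b+1)$.

Apply this twice. For independent uniform $\pi_1,\pi_2\in K$, the class of
a given point in the join $\cR$ of $\cP$, $\pi_1\cP$ and $\pi_2\cP$
contains at least $s_0$ blocks with probability at least $(2b+1)^{-2}$.
Fix $\pi_1,\pi_2$ for which such classes cover at least $n/(2b+1)^2$
points. Let $V^{\cR}\subseteq V'$ consist of the vectors constant on the
classes of $\cR$, and put $Y=V'\cap(V^{\cR})^\perp$. The space $Y$ is an
orthogonal sum over the classes. On the summand of a class with $s$
blocks, the inner product has rank $s-1$ if $p\nmid s$ and rank $s-2$ if
$p\mid s$. This is at least $s/3$ when $s\ge s_0$. Hence the inner product
on $Y$ has rank at least $4\delta n$.

Condition on the components outside $I^\circ$. This fixes $A=C\cap V'$ and
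$B=C^\perp\cap V'=A^\perp\cap V'$. Suppose that all four spaces
$e\pi_t^{-1}A$ and $e\pi_t^{-1}B$, $t=1,2$, have dimension less than
$\delta n$. A vector $v\in V'$ with $e\pi_1^{-1}v=e\pi_2^{-1}v=0$ lies in
$V^{\cR}$. Thus $A\cap V^{\cR}$ and $B\cap V^{\cR}$ have codimension less
than $2\delta n$ in $A$ and $B$. Since $Y$ is orthogonal to
$A\cap V^{\cR}$, the space $Y\cap B$ has codimension less than $2\delta n$
in $Y$. So $Y\cap V^{\cR}$ has codimension less than $4\delta n$ in $Y$.
But it is orthogonal to $Y$, contradicting the rank bound.

One of the four spaces therefore has dimension at least $\delta n$. If
$K\le\PAut(C)$, then the submodule of $V^\circ$ that it generates lies in
$C$ or in $C^\perp$, according as it comes from $A$ or $B$. Now apply
Lemma~\ref{lem:contain}.
\end{proof}

Call a subgroup of $\Sym(\Omega)$ \emph{narrow} if it is non-trivial and
moves at most $\gamma n$ points, where $\gamma$ is as in
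Lemma~\ref{lem:free}. We use two elementary facts. A permutation $\tau$
moves at most $2\rk(\tau-1)$ points. Also, by averaging, every permutation
group has an element that moves at least half of the points moved by the
group.

\begin{prop}\label{prop:fixed}
There is $\varepsilon>0$ such that, for large $n$, every group $K$ with
$G<K\le\Sym(\Omega)$ and with no narrow normal subgroup satisfies
\[
 \Pr(K\le\PAut(C))\le q^{-\varepsilon\ell n}.
\]
\end{prop}

\begin{proof}
Put $\eta=\gamma/64$. Suppose that the inequality fails for a sufficiently
small $\varepsilon$. Let $Z\cong G\wr S_\ell$ be the centralizer of $G$ in
$\Sym(\Omega)$. We claim that for all $\pi\in K$ and $z\in Z$, the
permutation $\tau=(z\pi)^{-1}\pi z$ moves at most $32\eta n$ points.

Apply Theorem~\ref{thm:rank} to the algebra spanned by $K$, and let
$r\in\F G$ correspond to $\pi$. Note that $z$ commutes with $r$ and $e$.
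If $\ell\ge2$ or $b\ge1/\eta$, then $\rk(1-e)\le\eta n$. Hence
$\rk(\pi-r)\le6\eta n$ and $\rk(\tau-1)\le12\eta n$, which proves the
claim. Otherwise $K$ preserves $\cP$ by Lemma~\ref{lem:partition}, and so
does $Z$. Then $\pi$ commutes with $e$, and
$\rk((\tau-1)e)\le8\eta n$. This number is the rank of $\tau-1$ on $V$
minus its rank on $V'$. A cycle of $t\ge2$ blocks contributes at least
$(b-1)(t-1)\ge bt/4$ to the difference. A fixed block contributes at least
half the number of its moved points. The claim follows.

The next step is an averaging argument of the kind used in linearity
testing~\cite{BLR}. Fix $\pi\in K$. There is a point $x$ such that
$\pi zx=z\pi x$ for a proportion at least $1-32\eta>1/2$ of the elements
$z\in Z$. If $\pi x\notin Gx$, then, given $zx$, the point $z\pi x$ is
uniform on the $n-|G|\ge2$ points outside $Gzx$. This is impossible, so
$\pi x=gx$ for some $g\in G$. Thus $\pi(zx)=g(zx)$ for the same elements
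$z$. Since $Z$ is transitive, $g^{-1}\pi$ moves at most $32\eta n$ points.

Let $K_0$ be the set of elements of $K$ moving at most $32\eta n$ points.
We have shown that $K=GK_0$. Every element outside $K_0$ therefore moves
at least $(1-32\eta)n>64\eta n$ points, so $K_0$ is closed under products.
It is a normal subgroup of $K$, it is non-trivial because $K\ne G$, and it
moves at most $64\eta n=\gamma n$ points. This is a contradiction.
\end{proof}

Two kinds of subgroups can be excluded without being counted.

\begin{prop}\label{prop:two}
There is $c_5>0$ such that, for large $n$, each of the following events
has probability at most $q^{-c_5n}$.
\begin{enumerate}
\item[\rm(i)] $\PAut(C)$ contains a narrow subgroup normalized by $G$.
\item[\rm(ii)] $\ell\le\log^2n$, and $\PAut(C)$ contains a non-trivial
$p$-subgroup normalized by $G$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The set $\Sigma$ of points moved by the subgroup is a union of $j$
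orbits of $G$, where $1\le j\le\gamma\ell$. Put $V_0=\F^\Sigma$. The
subgroup has an element $\pi$ with $\rk(\pi-1)\ge|\Sigma|/4$. The
restriction of $C$ to $\Sigma$ has codimension $\dim(C^\perp\cap V_0)$ in
$V_0$, and $(\pi-1)C\subseteq C\cap V_0$. Hence
$\xi(V_0)\ge\frac14\dim V_0$. By Lemma~\ref{lem:free}(i), the probability
is at most $\sum_{j\ge1}2n^jq^{-c_3jn}$.

(ii) Let $W$ be such a subgroup. Its orbits have $p$-power size and are
permuted by $G$. The stabilizer in $G$ of an orbit acts semiregularly on
it and has order coprime to $p$, so it is trivial.

The image $\mathcal I$ in $\End(V)$ of the augmentation ideal of $\F W$ is
non-zero and nilpotent. Let $\mathcal I^a$ be its last non-zero power. If
$T\in\mathcal I^a$, then $wT=Tw=T$ for all $w\in W$. Hence $T$ acts on
each orbit $\Delta$ as a multiple $\lambda_\Delta(T)$ of the all-one
matrix. Let $\cD$ be the set of orbits for which the linear form
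$\lambda_\Delta$ is non-zero. It is non-empty and $G$-invariant, and it
contains no singleton. The characteristic vectors of its members therefore
span a free submodule $V_0$ of rank at most $\ell/2$.

Extend scalars to the algebraic closure $\Fb$. There we can choose $T$ in
the span of $\mathcal I^a$ with $\lambda_\Delta(T)\ne0$ for every
$\Delta\in\cD$. Its image is $V_0$, its kernel is $V_0^\perp$, and it maps
$C$ into $C\cap V_0$. Consequently
$\dim C-\dim(C\cap V_0^\perp)\le\dim(C\cap V_0)$. By~\eqref{eq:xi}, this
says that $\xi(V_0)\ge\dim V_0$. Lemma~\ref{lem:rel} leaves at most
$2^{3\log^4n}$ choices for $\cD$, and Lemma~\ref{lem:free}(ii) completes
the proof.
\end{proof}

\section{Pyber's theorem and minimal overgroups}\label{sec:count}

In this section $G$ is any semiregular group. A \emph{minimal overgroup}
of $G$ is a subgroup of $\Sym(\Omega)$ in which $G$ is maximal. We need
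the following known results. The first two rely on the classification of
finite simple groups.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item[\rm(i)] {\rm(Pyber~\cite{Pyber}.)} There are $2^{O(t^3)}$
isomorphism classes of groups of order at most $2^t$.
\item[\rm(ii)] {\rm(Cameron~\cite[Theorem 6.1]{Cameron}.)} A non-abelian
simple group with a proper subgroup of index at most $n$ is alternating or
has order $2^{O(\log^2n)}$.
\item[\rm(iii)] {\rm(See~\cite[Theorem 5.2A]{DM}.)} For large $m$, a
subgroup of $A_m$ of index at most $m^{10}$ contains the pointwise
stabilizer of some set of at most $10$ letters.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:small}
Let $B\le\Sym(\Delta)$ have at most $\ell\le2^t$ orbits. There are
$2^{O(t^3+\ell t^2)}$ groups $X$ with $B\le X\le\Sym(\Delta)$ and
$|X|\le2^t$.
\end{lemma}

\begin{proof}
Fix an ordered set of representatives of the orbits of $B$. Specify the
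abstract group $X$, the embedding of $B$, and the stabilizer of each
representative. For each representative, also specify the first
representative in its $X$-orbit and an element of $X$ carrying that one to
it. These data determine the action on $\Delta$. Now use
Theorem~\ref{thm:known}(i).
\end{proof}

Whether a code is $K$-invariant depends only on the algebra $\Fb K$ spanned
by the permutation matrices of $K$ over $\Fb$. We count these algebras
rather than the groups.

\begin{prop}\label{prop:count}
Let $n$ be large and $\ell\le\log^2n$. The minimal overgroups $K$ of $G$
with no non-trivial normal $p$-subgroup span at most $2^{n^{0.95}}$
distinct algebras $\Fb K$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:small}, there are $2^{O(n^{0.9})}$ overgroups of order
at most $2^{n^{0.3}}$. Assume that $K$ is larger. Let $N$ be the core of
$G$ in $K$, and let $M/N$ be a minimal normal subgroup of $K/N$.
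Maximality of $G$ gives $K=MG$, so $|M/N|\ge2^{n^{0.3}}/n^2$. The
centralizer $H$ of $N$ in $M$ is normal in $K$, and its index in $M$ is at
most $|\Aut(N)|\le2^{\log^2n}$. So $H\not\le N$, and hence
\[
 H/(H\cap N)\cong M/N,\qquad H\cap N\le Z(H).
\]

We shall also use the following observation. If $\Delta$ is an orbit of a
normal subgroup of $K$, then its stabilizer $G_\Delta$ has at most $\ell$
orbits on $\Delta$. Moreover, $G$ has at most $\ell$ orbits on the set of
these $\Delta$, and by Lemma~\ref{lem:rel} there are at most
$2^{3\log^4n}$ possibilities for the partition that they form.

\medskip\noindent
\emph{Case 1: $M/N$ is abelian.} Then $[H,H]\le N$. A point stabilizer
$H_x$ meets $N$ trivially, so it is abelian. It has index at most $n$, so
$H$ is generated by $H_x$ and at most $\log n$ further elements. Each of
these has at most $|N|\le n$ conjugates in $H$. Thus $W=Z(H)$ has index at
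most $n^{1+\log n}$ in $H$. It follows that $|W|>n$, and so $K=WG$. Since
$W$ is abelian and normal in $K$, its order is coprime to $p$. It suffices
to count the algebras $\Fb W$.

On each of its orbits $\Delta$, the group $W$ induces a regular group
$W^\Delta$. This is normalized by $G_\Delta$, and together they generate a
group of order at most $n^2$. By Lemma~\ref{lem:small}, there are
$2^{O(\log^6n)}$ choices for the orbits and all the groups $W^\Delta$. Fix
them. Let $\Lambda$ be the set of the $n$ pairs $(\Delta,\chi)$, where
$\chi$ is a character of $W^\Delta$ over $\Fb$. Each pair determines an
eigenline of $W$. Call two pairs equivalent if they give the same
character of $W$. By linear independence of characters, $\Fb W$ consists
of the operators that are diagonal with respect to these lines and
constant on equivalence classes. So it is determined by this
$G$-invariant equivalence relation.

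Call $\Delta$, and its pairs, small if $|\Delta|\le\sqrt n$, and large
otherwise. The small pairs form at most $\ell\sqrt n$ orbits of $G$. By
Lemma~\ref{lem:rel}, there are at most $2^{3\ell\sqrt n\log^2n}$ choices
for the relation among them. For one small pair in each orbit, record an
equivalent large pair if there is one. Finally, if $\Delta$ and $\Delta'$
are large, the $(\chi,\chi')$ for which $(\Delta,\chi)$ is equivalent to
$(\Delta',\chi')$ form a subgroup of a group of order at most $n^2$. There
are at most $\sqrt n$ large orbits, so at most $\ell\sqrt n$ of these
subgroups need to be specified. Altogether this case gives
$2^{O(\sqrt n\log^4n)}$ algebras.

\medskip
In the remaining cases $M/N\cong S^s$ for a non-abelian simple group $S$.
Then $L=[H,H]$ is a central product of quasisimple groups
$L_1,\ldots,L_s$, with $L_a/Z(L_a)\cong S$ and $Z(L_a)\le N$. We have
$K=LG$. Hence $G$ permutes the $L_a$ transitively, and
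$K=\langle G,L_1\rangle$. Since $L_1$ is perfect, the stabilizer of a
point that it moves has as its image a proper subgroup of $S$, of index at
most $n$.

\medskip\noindent
\emph{Case 2: $S=A_m$ with $m\ge n^{0.1}$.} The Schur multiplier has order
$2$, so each $3$-cycle has a unique lift of order $3$ in $L_1$. This lift
is a power of every other lift. By Theorem~\ref{thm:known}(iii), for each
point of $\Omega$ there are at most $10$ letters such that the lift of
every $3$-cycle avoiding them fixes that point. The lift of a random
$3$-cycle therefore moves a given point with probability at most $30/m$.
So some $\pi\ne1$ in $K$ moves at most $30n^{0.9}$ points. Then
$\pi\notin G$ and $K=\langle G,\pi\rangle$. This gives
$2^{O(n^{0.9}\log n)}$ groups.

\medskip\noindent
\emph{Case 3: all other $S$.} By Theorem~\ref{thm:known}(ii),
$|L_1|\le2^{n^{0.11}}$. For an orbit $\Delta$ of $L$, call the non-trivial
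groups induced on $\Delta$ by the $L_a$ the \emph{factors} at $\Delta$.
They are perfect and commute with each other, so each comes from a unique
$L_a$. There are at most $2\log n$ of them. Indeed, in a minimal family of
factors generating a transitive group, each successive member at least
doubles the orbit length. The other factors centralize a transitive group,
so they generate a group of order at most $n$.

Thus $LG_\Delta$ induces on $\Delta$ a group of order at most
$2^{n^{0.12}}$. By Lemma~\ref{lem:small}, there are $2^{O(\ell n^{0.36})}$
choices for the orbits and all their factors. Fix them, and let $\Lambda$
be the set of pairs consisting of an orbit and a factor at that orbit. The
group $G$ has at most $2\ell\log n$ orbits on $\Lambda$. Coming from the
same $L_a$ is an invariant equivalence relation on $\Lambda$, for which
there are $2^{O(\log^5n)}$ choices. Let $\Lambda_1$ be the class belonging
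to $L_1$. Its stabilizer $G_1=N_G(L_1)$ has at most $2\ell\log n$ orbits
on it.

Specify the abstract group $L_1$, the homomorphism $G_1\to\Aut(L_1)$, and
the epimorphism from $L_1$ onto one factor in each $G_1$-orbit on
$\Lambda_1$. By Theorem~\ref{thm:known}(i), there are $2^{O(n^{0.33})}$
choices. Conjugation by $G_1$ now gives the action of $L_1$ on every orbit
occurring in $\Lambda_1$, and on the other orbits it acts trivially. This
determines $K$. So this case gives at most $2^{n^{0.4}}$ groups.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Balanced codes are rigid}

\begin{theorem}\label{thm:balanced}
For $0<\alpha\le1/2$ there are $c>0$ and $n_0$ with the following
property. If $n\ge n_0$, and $\ell\ge2$ or $G$ is non-abelian, then an
$\alpha$-balanced random $G$-code is rigid with probability at least
$1-q^{-cn}$.
\end{theorem}

\begin{proof}
Suppose that $C$ is not rigid and that neither event of
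Proposition~\ref{prop:two} occurs. Then $\PAut(C)$ contains a minimal
overgroup $K$ of $G$, and $K$ has no narrow normal subgroup. By
Proposition~\ref{prop:fixed}, any given such $K$ preserves $C$ with
probability at most $q^{-\varepsilon\ell n}$.

If $\ell>\log^2n$, we use the fact that $K$ is generated by $G$ and one
permutation. The total probability is then at most
$n!\,q^{-\varepsilon\ell n}\le q^{-n}$ for large $n$. If
$\ell\le\log^2n$, then $K$ also has no non-trivial normal $p$-subgroup. By
Proposition~\ref{prop:count}, the total probability is at most
$2^{n^{0.95}}q^{-\varepsilon n}$. Adding $2q^{-c_5n}$ for the two excluded
events proves the theorem.
\end{proof}

\subsection{Abelian groups over a splitting field}\label{sec:abelian}

\begin{prop}\label{prop:split}
Let $\ell=1$, and let $G$ be abelian of exponent dividing $q-1$. For large
$n$, a uniformly random $G$-code is rigid with probability at least
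$1-2^{-cn}$, where $c>0$ is an absolute constant.
\end{prop}

\begin{proof}
Here every $V_i$ is a line, which lies in $C$ with probability $1/2$,
independently of the others. For this proof put $I^\circ=I$ and $e=1$. We
have $\Pr(D\subseteq C)=2^{-\dim D}$ for every submodule $D$, and a
submodule is determined by the dimensions of its components. Hence
Lemmas~\ref{lem:contain} and~\ref{lem:span} hold with $2$ in place of $q$
in the probability bounds.

The same is then true of Theorem~\ref{thm:rank}. Its diagonal part is
immediate, since $e_i\cA e_i=\F e_i$. Its off-diagonal part uses only
these two lemmas and independence. Since $e=1$, the proof of
Proposition~\ref{prop:fixed} applies without Lemma~\ref{lem:partition},
and gives the bound $2^{-\varepsilon n}$.

Every overgroup of $G$ is transitive of degree coprime to $p$. So it has
no narrow normal subgroup and no non-trivial normal $p$-subgroup.
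Proposition~\ref{prop:count} now bounds the probability that $C$ is not
rigid by $2^{n^{0.95}}2^{-\varepsilon n}$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:free}}

Part (i) of Theorem~\ref{thm:main} follows from Lemma~\ref{lem:uniform}
and Theorem~\ref{thm:balanced}, and part (ii) is
Proposition~\ref{prop:split}. In part (iii), identify $V$ with $\F G$. The
permutation $g\mapsto g^q$ acts on this commutative algebra as
$v\mapsto v^q$, so it preserves every ideal. It is non-trivial and has a
fixed point, so it does not lie in $G$.

A $G$-code is free of rank $k$ exactly when $k_i=kd_i$ for all $i$. If
$\alpha\ell\le k\le(1-\alpha)\ell$, then $\ell\ge2$ and a uniformly random
such code is $\alpha$-balanced. Thus Theorem~\ref{thm:free} also follows
from Theorem~\ref{thm:balanced}. \qed

\begin{rem}\label{rem:sharp}
Let $n\ge3$, and let $\Sigma$ be a union of $\min(\ell,2)$ orbits of $G$.
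A $G$-code containing $\F^\Sigma$ is fixed by a transposition, so it is
not rigid. The number of subspaces of $\F_Q^m$ lies between
$Q^{(m^2-1)/4}$ and $Q^{m^2/4+3m}$. Hence these codes make up a proportion
at least $\prod_iQ_i^{-5d_im_i}=q^{-5n}$ of all $G$-codes. The exponent in
Theorem~\ref{thm:main}(i) therefore has the correct order for every $G$,
$\ell$ and $q$.
\end{rem}

\section{Conclusions}\label{sec:concl}

We have determined the semiregular groups $G$ of order coprime to $q$ for
which almost every $G$-code has permutation automorphism group $G$. The
only exceptions are the regular abelian groups on which the Frobenius
multiplier acts non-trivially. In particular, the analogue of the
Berger--Charpin conjecture holds for quasi-cyclic codes and for
non-abelian group codes, at every large length and over every field of
coprime characteristic, with an exponentially small exceptional
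proportion.

Three questions are left open. In case (iii) of Theorem~\ref{thm:main},
which contains the original setting of cyclic codes, we make no claim
about the typical group: there may be too few codes for our count of
overgroups to be useful. We have not treated groups whose order is
divisible by $p$, where the decomposition of Section~\ref{sec:prelim}
fails. Finally, Theorem~\ref{thm:rank} applies to monomial matrices, but a
version of Theorem~\ref{thm:main} for monomial automorphisms would also
need monomial versions of Sections~\ref{sec:over} and~\ref{sec:count}.

\begin{thebibliography}{99}

\bibitem{BG} L. Babai and C. D. Godsil, On the automorphism groups of
almost all Cayley graphs, \emph{European J. Combin.} 3 (1982), 9--15.

\bibitem{BLR} M. Blum, M. Luby and R. Rubinfeld, Self-testing/correcting
with applications to numerical problems, \emph{J. Comput. System Sci.} 47
(1993), 549--595.

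\bibitem{BW} M. Borello and W. Willems, On the algebraic structure of
quasi group codes, arXiv:1912.09167.

\bibitem{Cameron} P. J. Cameron, Finite permutation groups and finite
simple groups, \emph{Bull. London Math. Soc.} 13 (1981), 1--22.

\bibitem{Charpin} P. Charpin, Open problems on cyclic codes, in
\emph{Handbook of Coding Theory}, Vol.~I, Elsevier, 1998, 963--1063.

\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation Groups},
Springer, 1996.

\bibitem{FHLX} T. Feng, H. D. L. Hollmann, W. Li and Q. Xiang, The
permutation automorphism groups of irreducible cyclic codes,
arXiv:2603.01904.

\bibitem{FHLXdensity} T. Feng, H. D. L. Hollmann, W. Li and Q. Xiang, A
density theorem for non-standard irreducible cyclic codes,
arXiv:2611.00925.

\bibitem{GSX} Y. Gan, P. Spiga and B. Xia, Asymptotic enumeration of Haar
graphical representations, arXiv:2405.09192.

\bibitem{Hou} X.-D. Hou, On the asymptotic number of non-equivalent
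$q$-ary linear codes, \emph{J. Combin. Theory Ser. A} 112 (2005),
337--346.

\bibitem{LPR} H. Lefmann, K. T. Phelps and V. R\"odl, Rigid linear binary
codes, \emph{J. Combin. Theory Ser. A} 63 (1993), 110--128.

\bibitem{LWZ} X. Li, Q. Wang and Y. Zhou, The automorphism groups of
random linear codes, arXiv:2607.23936.

\bibitem{LS} S. Ling and P. Sol\'e, On the algebraic structure of
quasi-cyclic codes I: finite fields, \emph{IEEE Trans. Inform. Theory} 47
(2001), 2751--2760.

\bibitem{MS} J. Morris and P. Spiga, Asymptotic enumeration of Cayley
digraphs, arXiv:1811.07709.

\bibitem{Pyber} L. Pyber, Enumerating finite groups of given order,
\emph{Ann. of Math.} 137 (1993), 203--220.

\bibitem{WuXiang} Y. Wu and Z. Xiang, Permutation automorphism groups of
cyclic codes I: cyclotomic association schemes, arXiv:2609.33050.

\bibitem{XZ} B. Xia and S. Zheng, Asymptotic enumeration of graphical
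regular representations, arXiv:2212.01875.

\bibitem{Zhang} G. Zhang, Typical permutation automorphism groups of
simple-root cyclic codes, arXiv:2611.35449.

\end{thebibliography}

\end{document}
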